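# Permissionless Consensus from Quantum Proof of Position without Trusted Setup

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a consensus protocol whose only resource is the presence of quantum devices at distinct places, and which needs no trusted setup. The Quantum Proof of Position (QPoP) protocol of Gilboa, Jain and Sattath relies on a trusted genesis committee and a randomness beacon. It tolerates a Byzantine fraction below $1/3$, and it rests on position verification proved secure on a line. We remove the committee and the beacon, work in any fixed dimension with finite computation time, and tolerate any Byzantine minority, which is optimal. Participants may come and go freely, provided each listens for one slot before it speaks. Some such overlap is necessary.

Security holds against arbitrarily entangled polynomial-time adversaries, assuming Learning With Errors in the quantum random oracle model. The threshold $1/2$ requires that participants keep their classical radio stations in a few common areas. With arbitrarily placed verification stations we obtain $1/3$. The protocol rests on two uses of the speed of light: timed relaying makes a proof of position transferable, and spacelike separation yields a leader lottery that a minority cannot bias.

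## 1 Introduction

A permissionless consensus protocol must keep a ledger among parties who do not know each other and who can invent identities at will. Such protocols therefore weigh participants by a scarce resource, usually hashing power or stake [Nak08, LR23]. Much of the appeal of Bitcoin is that the resource is nearly all it needs. No one has to appoint the first participants or supply randomness to them.

Position is another scarce resource. It cannot be verified classically against colluding adversaries [CGMO09]. It can be verified with quantum information [BCF+14, Unr14], even by classical verifiers [LLQ22].

### 1.1 Quantum consensus

Gilboa, Jain and Sattath [GJS26] proposed counting quantum computers in distinct cells of space. In their protocol a committee runs Byzantine agreement, a beacon periodically selects a cell, and the committee admits its occupant after verifying its position. They ask whether the resource can support fully permissionless consensus, whether the beacon can be removed, and whether the verification extends to higher dimensions and finite computation time.

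We answer the last two questions positively. We answer the first positively up to a short overlap between successive participants, which we show cannot be removed. The main statement is Corollary 1. Three obstacles have to be overcome.

**Certifying a key and a quantum device.** The usual notion of soundness says that *some* adversarial device is at the claimed position. For Sybil resistance, a classical relay must not count. An adversary must also be unable to attach its own key to the answers of an honest prover who responds to everybody. Theorem 1 provides both guarantees in any dimension.

**Transferability.** A proof of position convinces only the verifier who timed it. Used in this way it supplies authenticated channels, over which agreement is impossible with a third of the parties corrupted [FLM86]. We have each verifier time the answers to the other verifiers' challenges as well, and relay what it hears. A proof that meets tight deadlines at one honest verifier then meets slightly looser deadlines at all of them (Theorem 2).

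**Leader election.** Keys are free, so an adversary can regenerate a hash-based lottery ticket until it wins. We instead form each ticket as an inner product of two vectors of nonces, fixed at two distant sites before light can pass between them. The tickets are almost uniform whenever honest cells are a majority (Theorem 3).

Several ingredients come from earlier work.

- Our position test combines the puzzles of [BCMVV21, RS19] with Unruh's hashing of challenge shares and his spacetime circuits [Unr14]. Liu, Liu and Qian [LLQ22] conjectured that a test of this form is secure in higher dimensions. Our treatment of classical relays adapts the copying attack of [CGMO09].
- Other recent work gives classical-verifier tests from certified randomness [KLC+24] and from nonlocal games [KKC26]. With quantum communication, there are results on the plane [FU26], on authentication [BG26] and on localizing quantum states [BHOY26]. These works assume a cooperating team of honest verifiers, and do not concern agreement among verifiers who distrust each other.
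- Graded key sets were built from proofs of work by Andrychowicz and Dziembowski [AD15]; see also [GKLP18]. Those proofs are transferable to begin with.
- Relativistic coin tossing for known parties appears in [Ken99, BS02, Pit21]. The inner-product extractor is due to Chor and Goldreich [CG88], and was analyzed against entangled adversaries in [KK12]. Electing the holder of the smallest jointly generated ticket follows [FM97, KK06].
- Our voting rule adapts the time-shifted quorums of Momose and Ren [MR22] and the three-grade protocol of D'Amato et al. [DSTZ23]. Those protocols, like later ones for fluctuating participation [ENP25, NENR26], start from a known set of registered keys.

### 1.2 Comparison to other protocols

We compare with the random-oracle version of QPoP, the one that withstands any polynomial amount of entanglement.

| | QPoP [GJS26] | This work | This work, arbitrary verification stations |
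|---|---|---|---|
| Trusted genesis committee | yes | no | no |
| Randomness beacon | yes | no | no |
| Byzantine fraction | $<1/3-\varepsilon$ | $<1/2$ | $<1/3$ |
| Spatial dimension | 1 | any fixed | any fixed |
| Time a voter stays online | a full committee term | two slots | two slots |

These gains have costs.

- *Common sites.* The threshold $1/2$ needs stations clustered in common areas. The lottery needs two such areas, though these can be large (Section 3.1).
- *Quantum work.* Every voter proves its position in every slot, whereas QPoP tests one candidate at a time. We do not claim its energy savings or its spam resistance.
- *Observers.* A party needs its own stations to follow the ledger.
- *Model.* QPoP also has a standard-model version for bounded entanglement. We do not.

## 2 Preliminaries

### 2.1 Position verification

**Spacetime circuits.** Space is $\mathbb R^d$ for a fixed $d$, and light has speed 1. As in [Unr14], an execution is a circuit whose gates sit at points of spacetime, and whose wires lead only into the causal future. Adversarial gates take no time. A gate is *classical* if its inputs, outputs and oracle queries are classical, and *quantum* otherwise.

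**Puzzles.** Assuming the quantum hardness of LWE with the parameters of [BCMVV21], Radian and Sattath [RS19] construct a *strong 1-of-2 puzzle*. It consists of four efficient algorithms:

- a classical $\mathsf{Gen}$, which outputs $(\mathsf{pk},\mathsf{td})$;
- a quantum $\mathsf{Obl}(\mathsf{pk})$, which outputs a string $y$ and a state;
- a quantum $\mathsf{Sol}$, which uses the state to produce an answer $z$ to a challenge bit $c$;
- a classical deterministic test $\mathsf{Ver}(\mathsf{td},y,c,z)$.

Honest answers are accepted with overwhelming probability. No efficient quantum algorithm, given $\mathsf{pk}$, outputs $y$ and accepted answers to both bits, except with negligible probability.

We use $\lambda$ independent copies, under the same names, so that $c\in\{0,1\}^\lambda$. Guessing a coordinate on which two challenges differ gives the following.

**(P)** No efficient quantum algorithm, given $\mathsf{pk}$, outputs $y$, challenges $c\ne c'$, and accepted answers to both, except with negligible probability.

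**Random oracles.** We use three independent oracles, which can be queried in superposition. The oracle $H$ outputs challenges, $G$ maps $\lambda$-bit seeds to coins for $\mathsf{Gen}$, and $\mathsf{com}$ maps $\{0,1\}^\lambda$ to $\{0,1\}^{3\lambda}$. The following facts about $Q$-query algorithms are standard.

- **(F1)** $\mathsf{com}$ is injective except with probability $2^{-\lambda}$, by a union bound.
- **(F2)** For uniform $s$, the advantage in distinguishing $(\mathsf{com}(s),G(s))$ from uniform, or in recovering $s$ from $\mathsf{com}(s)$, is $O(Q2^{-\lambda/2})$ [AHU19].
- **(F3)** For a fixed set of density $\mu$, the probability of finding $s$ with $G(s)$ in the set is $O(Q^2\mu)$ [HRS16].
- **(F4)** If two oracles differ only on a set $X$, the final states differ in trace distance by at most $2\sum_i\sqrt{w_i}$. Here $w_i$ is the probability that measuring query $i$, in the run with the first oracle, gives a point of $X$ [BBBV97].
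- **(F5)** A $2Q$-wise independent function simulates a random oracle perfectly [Zha12].

### 2.2 Notation and terminology

The security parameter is $\lambda$, and an execution lasts $T=\mathrm{poly}(\lambda)$ *slots*. Times are measured from the start of the current slot. A *log* is a sequence of transactions. We write $\Lambda\preceq\Lambda'$ if $\Lambda$ is a prefix of $\Lambda'$. Prefixes of valid logs are valid.

A *listener* is a node that is online throughout the slot, and it needs only classical equipment. A *speaker* is a listener that also operates a quantum computer at the centre of a cell.

## 3 Committee-Free Consensus with Quantum Position Verification

The protocol keeps no membership list. In each slot, every speaker ties a fresh signing key to its cell. The speakers then elect a leader and vote once. Only logs and pending transactions are carried into the next slot.

We make the following assumptions.

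1. **Cells and sites.** There is a public set $\mathcal P$ of $M=\mathrm{poly}(\lambda)$ cell centres, at mutual distance at least $\Gamma$. There are also $k=O(1)$ public points $V_1,\dots,V_k$, called *sites*, with $|V_1-V_2|>12\delta$. Each honest node has a stationary classical *station* within distance $\delta$ of each site. The sites have no operator, and the adversary may place anything there. A node *hears* a message when its first station does.

2. **Geometry.** For $q\in\mathcal P$, let $\nu_j$ be the unit vector from $q$ towards $V_j$. There is a constant $\kappa>0$ such that each $q$ has two indices $j_0,j_1$ with
$$\max(\nu_{j_0}\!\cdot w,\ \nu_{j_1}\!\cdot w)+\max_j \nu_j\cdot w\ \ge\ \kappa\quad\text{for all unit vectors }w. \tag{1}$$
On a line with a site at each end, $\kappa=2$. In dimension $d$, take $2d$ distant sites whose directions are within $\epsilon$ of the positive and negative coordinate axes. An opposite pair then gives $\kappa=1/\sqrt d-2\epsilon$.

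3. **Communication.** Clocks are synchronized. Honest devices hear their own messages and rebroadcast every new message they hear.
   - A message heard by an honest device at time $t$ reaches all honest devices by $t+\Delta$, where $\Delta\ge\delta$ and $\Delta\ge|V_j-q|$ for all $j,q$.
   - Between honest stations at the same site, the delay is at most $\delta$.
   - Between an honest station at site $j$ and an honest quantum computer at $q$, it is at most $|V_j-q|+\delta$.
   - The devices of one node also have private links, with delay at most $\Delta$.

   Messages do not reveal their sender. The adversary cannot suppress honest messages. It can deliver its own messages to any single device at any time that causality allows.

4. **Computation time.** At most $K=\mathrm{poly}(\lambda)$ distinct messages are sent per slot. A speaker can run $\mathsf{Obl}$ on $K$ puzzles in time $\tau_0$. It can compute their challenges and run $\mathsf{Sol}$ in time $\tau$. Other processing is included in $\delta$ and $\Delta$. The schedule uses the times
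$$t_1=7\Delta+\tau_0,\quad t_2=t_1+8\Delta,\quad t_3=t_2+\tau+15\Delta,\quad t_4=t_3+8\Delta,\quad t_5=t_4+7\Delta .$$

5. **Resolution.** Let $\eta=\tau+15\delta$ and $R=\eta/\kappa$. We require $\Gamma>2\eta+4R$. The *test region* of $q$ is
$$Z_q=\{(p,t):\ |p-q|\le R,\ |t-t_2|\le\eta+R\}.$$

6. **Participation.** At the start of each slot the adversary chooses, from everything it has seen, the honest listeners and speakers and its own circuit for that slot. There is at most one honest speaker per cell. An honest speaker of slot $r>1$ must have been an honest listener in slot $r-1$. The adversary may learn all secrets of earlier slots.

7. **Honest majority.** In a given slot, let $\mathcal B$ be the set of cells $q$ for which the adversary has a *quantum* gate in $Z_q$. Let $\mathcal H$ be the set of the remaining cells that have an honest speaker. With $f=|\mathcal B|$ and $h=|\mathcal H|$, we require $h>f$ in every slot. The protocol knows neither number. Classical gates anywhere, quantum gates elsewhere, entanglement and quantum communication are all unrestricted.

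8. **Cryptography.** The adversary runs in quantum polynomial time, LWE is quantum-hard, and the oracles are random. In particular, post-quantum signatures exist.

By Assumption 5, distinct test regions are spacelike separated. A device can therefore enter only one of them, however fast it moves, and $f$ is at most the number of adversarial quantum devices. Suppose that honest nodes can keep others out of their cells, as assumed in [GJS26]. Then Assumption 7 holds whenever the adversary owns fewer than half of the participating quantum devices.

A slot has three stages: registration, lottery and vote. Registration gives each pair (cell, key) a *grade* in $\{0,\dots,6\}$ at each listener. The later stages use these grades through one subroutine.

**Signed broadcast with $\ell\le6$ levels and unit $U$, at time $t$.** The speaker at $q$ signs and broadcasts (slot, step, $q$, $m$). The *level* of $(q,m)$ at listener $v$ is the largest $g\in\{1,\dots,\ell\}$ such that, by time $t+(\ell+1-g)U$, $v$ heard this message signed under a key $\mathsf{vk}$ for which $(q,\mathsf{vk})$ has grade at least $g$. The level is 0 if there is no such $g$. When $U=\delta$, all sending and hearing is done by the stations at one site.

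**Algorithm 1: One slot.** Each speaker holds a *candidate* and a *lock* from the preceding slot. Both are empty in slot 1.

1. Rebroadcast all known transactions and run Algorithm 2.
2. At time $t_4$, each speaker extends its candidate to a maximal valid log using the transactions it knows. It sends this *proposal* by signed broadcast with $\ell=1$ and $U=\Delta$. All listeners run Algorithm 3.
3. At time $t_5$, each speaker checks whether its leader has exactly one proposal of positive level, and whether that proposal is valid and extends the speaker's lock. If so, it votes for the proposal. Otherwise it votes for its lock. Votes are sent by signed broadcast with $\ell=6$ and $U=\Delta$.
4. For $g=1,2,3$, listener $v$ computes the following.
   - $S_v^g$ is the set of cells with a vote of level at least $4-g$.
   - $A_v^g$ is the set of votes of level at least $3+g$ whose cell has no other vote of level at least $4-g$.
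   - $\Lambda_v^g$ is the longest log that is a prefix of more than $|S_v^g|/2$ votes in $A_v^g$.
5. Its new candidate is $\Lambda_v^1$, its new lock is $\Lambda_v^2$, and it **confirms** $\Lambda_v^3$. The slot ends at time $t_5+7\Delta$.

**Algorithm 2: Registration.**

1. At time 0, for each $q\in\mathcal P$, each listener samples a seed $s$ and *shares* $x_1,\dots,x_k$ from $\{0,1\}^\lambda$. It computes $(\mathsf{pk},\mathsf{td})=\mathsf{Gen}(G(s))$ and broadcasts the *instance*
$$u=(q,\mathsf{pk},\mathsf{com}(s),\mathsf{com}(x_1),\dots,\mathsf{com}(x_k)).$$
2. At time $7\Delta$, the speaker at $q$ generates a signature key $\mathsf{vk}$. For every instance $u$ for $q$ that has reached it, it runs $\mathsf{Obl}$ to get $y_u$ and a state. At time $t_1$ it broadcasts the *bid* $(q,\mathsf{vk},(u,y_u)_u)$.
3. At time $t_2-|V_j-q|$, each listener's $j$th station broadcasts the share $x_j$ of its instance for $q$.
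4. At time $t_2+7\delta$, the speaker takes each $u$ in its bid for which it has preimages of all $k$ share commitments. It computes the answer $z_u$ to the challenge $c_u=H(u,\mathsf{vk},x_1,\dots,x_k)$. Within time $\tau$ it broadcasts the *response* $(u,z_u)_u$.
5. At time $t_3$, each listener broadcasts its seeds.
6. An instance $u$ for $q$ is *$g$-due* at $v$ if $v$ heard $u$ by time $g\Delta$ and, for each $j$, its $j$th station heard a preimage of the $j$th share commitment by $t_2-|V_j-q|+g\delta$. The grade of $(q,\mathsf{vk})$ at $v$ is the largest $g\in\{1,\dots,6\}$, or 0 if there is none, for which some bid for $(q,\mathsf{vk})$ and some response satisfy the following.
   - **(a)** $v$ heard the bid by $t_1+(7-g)\Delta$.
   - **(b)** For each $j$, its $j$th station heard the response by $t_2+\tau+|V_j-q|+(14-g)\delta$.
   - **(c)** For each $u$ for $q$ that is $g$-due at $v$, the bid has exactly one $y_u$ and the response has exactly one $z_u$.
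   - **(d)** For each such $u$: if $v$ heard a preimage $s$ of its seed commitment by $t_3+g\Delta$, and $\mathsf{Gen}(G(s))=(\mathsf{pk},\mathsf{td})$ with $\mathsf{pk}$ as in $u$, then $\mathsf{Ver}(\mathsf{td},y_u,c_u,z_u)=1$.

Condition (d) lets a listener check answers to other listeners' puzzles. A Byzantine listener who withholds its seed merely exempts its own puzzle from the check.

We say that $v$ *passes* $(q,\mathsf{vk})$ if (a) and (b) hold for $g=1$, and (c) and (d) hold for $v$'s own instance. Every pair of positive grade is passed.

**Algorithm 3: Lottery.** Let $\mathbb F=\mathrm{GF}(2^{2\lambda})$, and let $\pi:\mathbb F\to\{0,1\}^\lambda$ be a surjective $\mathbb F_2$-linear map. Steps 1–3 run separately at sites $j=1$ and $j=2$, with $U=\delta$.

1. At time $t_4$, the station of each speaker $p$ samples a fresh uniform *nonce vector* in $\mathbb F^{\mathcal P}$. It sends the vector by signed broadcast with $\ell=3$.
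2. At time $t_4+3\delta$, the station of each speaker $q$ sends a *list* $L_q^j\in\mathbb F^{\mathcal P}$ by signed broadcast with $\ell=2$. The entry $L_q^j[p]$ is the $q$th entry of some vector from $p$ of level at least 2, or 0 if there is none.
3. A listener *accepts* a list $L$ from $q$ if it has level 2, no other list from $q$ has positive level, and the following hold for each $p$.
   - **(i)** If a vector from $p$ has level 3 and no other has positive level, then $L[p]$ is its $q$th entry.
   - **(ii)** If no vector from $p$ has positive level, then $L[p]=0$.
4. If the listener accepts lists from $q$ at both sites, it gives $q$ the *ticket* $\pi\big(\sum_p L_q^1[p]\,L_q^2[p]\big)$. Its leader is the cell with the smallest ticket, with ties broken in a fixed order.

### 3.1 Variants and Optimizations

Steps 2–5 of Algorithm 1 can be repeated polynomially many times after one registration, with the same proofs. This reduces quantum work, but honest nodes must then stay online longer.

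If $h>2f$, each listener may place its verification stations anywhere, subject to (1). Echo rounds then replace the timed relaying (Appendix A). The lottery still needs two common areas, but their parameter $\delta$ can be as large as the separation condition in Assumption 1 permits, since it no longer affects resolution. If no such areas exist, the leader can rotate through $\mathcal P$. Consistency is unaffected, and the ledger advances whenever the scheduled cell is honest.

## 4 Consistency, Liveness, and Sybil Resistance

We prove the following properties.

**Property 1 (Consistency and liveness).** Except with negligible probability, all logs confirmed by honest listeners are valid, any two are comparable under $\preceq$, and each extends all those confirmed in earlier slots.

Suppose an honest listener hears a transaction at least $\Delta$ before slot $r$ ends. Then, except with probability $2^{-m}+\mathrm{negl}(\lambda)$, the log confirmed by each honest listener in slot $r+m$ contains the transaction or conflicts with it.

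**Property 2 (Sybil resistance).** Each slot has a *winner*. Conditioned on the history before the lottery, each cell of $\mathcal H$ is the winner with probability at least $1/(h+f)-\mathrm{negl}(\lambda)$. Except with negligible probability, whenever the winner is in $\mathcal H$, every honest listener confirms its proposal in that slot.

Call $(q,\mathsf{vk})$ an *honest pair* if $q\in\mathcal H$ and $\mathsf{vk}$ is the key of its speaker. We begin with the position test, for which we need an elementary inequality.

**Lemma 1.** Let $0\le A_c,B_c\le I$ be operators on two different registers, indexed by a uniform $c$. In any joint state, put $p=\mathbb E_c\langle A_c\otimes B_c\rangle$ and $p'=\mathbb E_{c,c'}\langle A_c\otimes B_{c'}\rangle$, with $c'$ independent of $c$. Then $p'\ge p^3/729$.

*Proof.* We may assume that $p>0$ and that the state is a pure state $\psi$. Let $\theta=p/9$. Let $\Pi$ and $\Pi'$ project onto the eigenvalues above $\theta$ of $\mathbb E_cA_c$ and $\mathbb E_cB_c$ respectively. Apply the seminorm $N(\phi)=\big(\mathbb E_c\langle\phi|A_c\otimes B_c|\phi\rangle\big)^{1/2}$ to
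$$\psi=(I-\Pi)\psi+\Pi(I-\Pi')\psi+\Pi\Pi'\psi .$$
Since $A_c\otimes B_c\le A_c\otimes I$, the first term has seminorm at most $\sqrt\theta$. So does the second, by symmetry. The third has seminorm at most $\|\Pi\Pi'\psi\|\le\sqrt{p'}/\theta$, because $\mathbb EA_c\otimes\mathbb EB_c\ge\theta^2\Pi\Pi'$. Hence $\sqrt p\le\frac23\sqrt p+9\sqrt{p'}/p$, which is the claim. ∎

**Theorem 1 (Soundness of the position test).** Except with negligible probability, every pair $(q,\mathsf{vk})$ passed by an honest listener is an honest pair or has $q\in\mathcal B$. No bound on $f$ is needed.

*Proof.* Suppose not. Guess the slot, the listener $v$, the cell $q$, the position of the offending bid among the messages heard by $v$, and the position of the response among those heard by each of its stations $j_0,j_1$. Let $u$ be $v$'s instance for $q$, with shares $x=(x_1,\dots,x_k)$. The guesses lose a polynomial factor, so the following event, Win, has non-negligible probability:

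- $q\notin\mathcal B$;
- the bid arrives by $t_1+6\Delta$, has a key $\mathsf{vk}^*$ that is not that of an honest speaker at $q$, and contains a value $y^*$ for $u$;
- the two guessed responses meet their deadlines for $g=1$, and contain answers $z_0,z_1$ that are accepted for $y^*$ and the challenge $H(u,\mathsf{vk}^*,x)$.

Stop the execution before $t_3$. The seed of $u$ then appears only through $\mathsf{com}(s)$ and $G(s)$. By (F2) we may replace these with uniform strings, so that $\mathsf{pk}$ is a fresh puzzle key. Each change that we make alters $\Pr[\mathrm{Win}]$ negligibly.

*Step 1: Geometry.* Let $E_j$ be the point of spacetime at which $v$ emits $x_j$, and let $\mathcal F$ be the intersection of the causal futures of the $E_j$. For $i=0,1$, let $\mathcal J_i$ be the causal past of station $j_i$ at its deadline. Put $\mathcal D=\mathcal F\cap\mathcal J_0\cap\mathcal J_1$. We claim that $\mathcal D\subseteq Z_q$.

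Write $\varphi_j(p)=|p-V_j|-|q-V_j|$, and note that $\varphi_j(p)\ge\nu_j\cdot(q-p)$. Stations are within $\delta$ of their sites, so a point $(p,t)\in\mathcal D$ satisfies
$$\varphi_j(p)-\delta\ \le\ t-t_2\ \le\ \tau+14\delta-\varphi_{j_i}(p)\qquad\text{for all } j \text{ and } i. \tag{2}$$
Thus $(\nu_{j_i}+\nu_j)\cdot(q-p)\le\eta$ for all $i,j$, and (1) gives $|p-q|\le R$. Since $|\varphi_j(p)|\le|p-q|$, (2) also gives $|t-t_2|\le\eta+R$. This proves the claim.

*Step 2: The challenge is unknown outside $\mathcal F$.* Let $H'$ be an independent random oracle. Let $H^x$ agree with $H'$ on inputs ending in $x$, and with $H$ elsewhere. Running the execution with $H^x$ does not change its distribution. No wire leaves $\mathcal F$, so we may execute all gates outside $\mathcal F$ first.

Now let the gates outside $\mathcal F$, including those of earlier slots, use $H$ instead of $H^x$. Each such gate lies outside the causal future of some $E_j$, and so does its whole causal past. In the modified execution its query can therefore be simulated from $\mathsf{com}(x_j)$, without $x_j$. By (F2), the query has negligible expected weight on inputs ending in $x$. By (F4) and Jensen's inequality, the modification has negligible effect.

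The bid arrives before any share is emitted, so it is fixed outside $\mathcal F$. Consequently $c=H'(u,\mathsf{vk}^*,x)$ is uniform and independent of everything entering $\mathcal F$.

*Step 3: The gates in $\mathcal D$ can be copied.* Since $q\notin\mathcal B$, the only quantum gate in $\mathcal D$ is step 4 of the honest speaker at $q$, if there is one. We treat that step as one gate followed by a delay.

By (F1), each instance $u'$ in this speaker's bid has at most one tuple of shares $x'$. The speaker either never uses its state for $u'$, or runs $\mathsf{Sol}$ on it with the challenge $H^x(u',\mathsf{vk},x')$. This challenge does not depend on $c$, because $\mathsf{vk}\ne\mathsf{vk}^*$. We may therefore perform all these measurements in advance and store the answers in a classical table. The speaker's gate becomes a table lookup. Computing the table is inefficient, a point we return to in Step 4.

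Sample in advance the coins of all gates in $\mathcal D$. These gates are now classical and deterministic, and their incoming wires come from $\mathcal D$ or from outside $\mathcal F$. Make two copies of the gates and of those wires. Let $\mathsf L_i(c)$ run copy $i$, and then the gates in $(\mathcal F\cap\mathcal J_i)\setminus\mathcal J_{1-i}$, to produce $z_i$.

A gate outside $\mathcal J_{1-i}$ has no wire into $\mathcal J_{1-i}$. Hence $\mathsf L_0(c)$ and $\mathsf L_1(c)$ act on disjoint registers, and together they reproduce the distribution of $(z_0,z_1)$. Each depends on $c$ only through one value of its oracle.

*Step 4: Two challenges.* Fix the classical data entering $\mathcal F$, the puzzle keys, the table, the coins, and all oracle values other than $c$. Let $A_c$ and $B_c$ be the measurement operators for the events that $\mathsf L_0(c)$ and $\mathsf L_1(c)$ output a timely accepted answer to $c$. Apply Lemma 1, and average over the fixed data using convexity. For independent $c$ and $c'$, the circuits $\mathsf L_0(c)$ and $\mathsf L_1(c')$ both succeed with probability at least $\Pr[\mathrm{Win}]^3/729$.

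One machine can run this experiment efficiently from $\mathsf{pk}$, without $\mathsf{td}$. It simulates the oracles by (F5). It computes a table entry only when one of the two copies first needs it, at which point that copy holds the required shares. Nothing else touches the speaker's state for that instance, so postponing the measurement does not change the distribution. Since $c\ne c'$ except with probability $2^{-\lambda}$, the machine contradicts (P). ∎

**Theorem 2 (Graded keys).** Except with negligible probability, the following hold in every slot, for any $f$.

1. Honest pairs have grade 6 at every honest listener.
2. A pair of positive grade at an honest listener is an honest pair or has its cell in $\mathcal B$.
3. The grades of a pair at two honest listeners differ by at most one.

*Proof.* We may assume that $\mathsf{com}$ is injective. Part 2 follows from Theorem 1.

For part 3, suppose a bid and a response witness grade $g+1\ge2$ at $v$, and let $w$ be another honest listener. Since $v$ relays them, $w$ hears the bid at most $\Delta$ later, and each station of $w$ hears the response at most $\delta$ later. So (a) and (b) hold at $w$ for $g$.

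Since $w$ also relays, every instance that is $g$-due at $w$ is $(g+1)$-due at $v$. Likewise, every seed heard by $w$ by $t_3+g\Delta$ is heard by $v$ by $t_3+(g+1)\Delta$. Injectivity ensures that both use the same shares and seeds. Each check that $w$ makes in (c) and (d) is thus one that already succeeded at $v$.

For part 1, the honest bid arrives by $t_1+\Delta$, and the response reaches site $j$ by $t_2+\tau+|V_j-q|+8\delta$. This gives (a) and (b) for $g=6$. An instance that is 6-due at an honest listener reaches the speaker by $7\Delta$, and its shares do so by $t_2+7\delta$. This gives (c).

Condition (d) needs care, since the adversary may choose the seed. For fixed coins of $\mathsf{Gen}$, add up the honest failure probabilities over the $\lambda$ copies and both challenge bits. The mean of this sum over the coins is at most a negligible $\mu$. Call the coins *bad* if the sum exceeds $\sqrt\mu$, so that bad coins have density at most $\sqrt\mu$.

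By (F3), no seed with bad coins is ever revealed, except with negligible probability. An instance determines its seed and its shares before $\mathsf{Obl}$ is run. If its coins are not bad and generate the stated key, the honest answer fails with probability at most $\sqrt\mu$. A union bound over instances and slots gives (d). ∎

Let $\mathcal E$ be the event that the conclusions of Theorem 2 hold and that no signature under an honest key is forged during its slot. It fails with negligible probability.

**Lemma 2.** On $\mathcal E$, each signed broadcast has the following properties at honest listeners.

- **(B1)** The message of a cell in $\mathcal H$ has level $\ell$, and no other message from that cell has positive level.
- **(B2)** No message from a cell outside $\mathcal H\cup\mathcal B$ has positive level.
- **(B3)** The levels of a message at two listeners differ by at most one.

*Proof.* Honest messages arrive within $U$. So (B1) and (B2) follow from parts 1 and 2 of Theorem 2 and unforgeability. A message of level $g+1$ at one listener is relayed to every other within $U$, and its key has grade at least $g$ there. This gives (B3). ∎

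**Theorem 3 (Lottery).** Suppose $h>f$. In each slot there are random variables $(T_q)_{q\in\mathcal H\cup\mathcal B}$ with the following properties.

1. On $\mathcal E$, every honest listener gives a ticket to every cell of $\mathcal H$. Any ticket it gives is to a cell $q\in\mathcal H\cup\mathcal B$, and equals $T_q$.
2. Conditioned on the oracles and any history before $t_4$, the $T_q$ are jointly within statistical distance $\frac12\sqrt{(1+2^{-\lambda})^M-1}$ of uniform.

*Proof.* Work first on $\mathcal E$, at one site. A list accepted by one honest listener has positive level at all the others. So two honest listeners never accept different lists from the same cell. By (B1), (B2) and conditions (i) and (ii), an accepted list contains the true nonce at each $p\in\mathcal H$, and 0 outside $\mathcal H\cup\mathcal B$.

The list of a cell $q\in\mathcal H$ is accepted by every honest listener $v$. Indeed, in case (i) the vector in question has level at least 2 at $q$. Any vector from $p$ of level at least 2 at $q$ has positive level at $v$, so it is the same vector. In case (ii), no vector from $p$ has level 2 or more at $q$.

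Now define the following, whether or not $\mathcal E$ holds. Let $X_q,Y_q\in\mathbb F^{\mathcal H}$ be the $q$th entries of the honest nonce vectors at sites 1 and 2. Let $\alpha_q\in\mathbb F^{\mathcal B}$ be the $\mathcal B$-part of the list from $q$ accepted at site 1 by the first honest listener, in a fixed order, that accepts one. Let it be 0 if none does. Define $\beta_q$ in the same way at site 2. Put
$$T_q=\pi\big(\langle X_q,Y_q\rangle+\langle\alpha_q,\beta_q\rangle\big).$$
Part 1 follows from the preceding two paragraphs.

The $\alpha_q$ depend only on the grades, which are fixed before $t_4$, and on what honest stations at site 1 hear by $t_4+5\delta$. Any gate at time $t_4$ or later that can affect them is therefore within $6\delta$ of $V_1$. The same holds for the $\beta_q$ and $V_2$, and these two sets of gates are disjoint. Thus $\alpha$ and $\beta$ are the outcomes of measurements on two separate registers of a state $\psi$, which we may take to be pure. The state is independent of the nonces. The first measurement depends only on the site-1 nonces, and the second only on the site-2 nonces.

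Consider a nontrivial character of the tuple $(T_q)$, supported on a set of $\sigma\ge1$ cells. Let $X,Y,\alpha,\beta$ now denote the restrictions to these cells, and absorb the other nonces into the measurements $\{A^X_\alpha\}$ and $\{B^Y_\beta\}$. The expectation of the character is
$$|\mathbb F|^{-2h\sigma}\sum_{X,\alpha,Y,\beta}W_{(X,\alpha),(Y,\beta)}\,\langle A^X_\alpha\psi,\,B^Y_\beta\psi\rangle ,\qquad W_{(X,\alpha),(Y,\beta)}=\prod_q\chi_q\big(\langle X_q,Y_q\rangle+\langle\alpha_q,\beta_q\rangle\big),$$
where each $\chi_q$ is a nontrivial additive character of $\mathbb F$.

The matrix $W$ is a tensor product of $(h+f)\sigma$ character tables of $\mathbb F$, so $\|W\|=|\mathbb F|^{(h+f)\sigma/2}$. Also $\sum_{X,\alpha}\|A^X_\alpha\psi\|^2\le|\mathbb F|^{h\sigma}$, and likewise for $B$. By Cauchy–Schwarz, the expectation has absolute value at most
$$|\mathbb F|^{-2h\sigma}\,|\mathbb F|^{(h+f)\sigma/2}\,|\mathbb F|^{h\sigma}=|\mathbb F|^{-(h-f)\sigma/2}\le2^{-\lambda\sigma}.$$
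The squares of these expectations sum to at most
$$\sum_{\sigma\ge1}\binom M\sigma2^{\lambda\sigma}2^{-2\lambda\sigma}=(1+2^{-\lambda})^M-1 .$$
Parseval's identity and Cauchy–Schwarz give part 2. ∎

**Theorem 4 (Voting).** On $\mathcal E$, if $h>f$, the logs $\Lambda_v^g$ are well defined and satisfy the following for all honest listeners $v,w$.

1. $\Lambda_v^g$ is a prefix of the vote of some cell in $\mathcal H$.
2. If the votes of all cells in $\mathcal H$ extend $\Lambda$, then $\Lambda\preceq\Lambda_v^g$.
3. $\Lambda_v^{g+1}\preceq\Lambda_w^g$ for $g=1,2$.

*Proof.* By Lemma 2, $\mathcal H\subseteq S_v^g\subseteq\mathcal H\cup\mathcal B$, and $A_v^g$ contains the votes of $\mathcal H$. So $\mathcal H$ is a strict majority of $S_v^g$, and the empty log qualifies in the definition of $\Lambda_v^g$.

The set $A_v^g$ has at most one vote per cell, all from cells of $S_v^g$. Any two qualifying logs are therefore prefixes of a common vote, so the longest one is unique and extends the others. Parts 1 and 2 follow because $\mathcal H$ is a strict majority.

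By (B3), $A_v^{g+1}\subseteq A_w^g$ and $S_w^g\subseteq S_v^{g+1}$. Hence $\Lambda_v^{g+1}$ is a prefix of more than $|S_v^{g+1}|/2\ge|S_w^g|/2$ votes in $A_w^g$. This proves part 3. ∎

These results combine into the main statement.

**Corollary 1.** Under Assumptions 1–8, for any $T=\mathrm{poly}(\lambda)$, Algorithm 1 satisfies Properties 1 and 2. Slots last $O(\Delta+\tau_0+\tau)$, and any cell spacing $\Gamma>(2+4/\kappa)(\tau+15\delta)$ suffices. The protocol uses no initial keys, committee or beacon.

*Proof.* Assume $\mathcal E$. An honest speaker votes for a valid proposal or for its lock. By part 1 of Theorem 4 and induction on slots, all output logs are valid.

Two logs $\Lambda_v^3,\Lambda_w^3$ confirmed in the same slot are both prefixes of $\Lambda_v^2$, so they are comparable. If $\Lambda$ is confirmed in slot $r$, part 3 shows that every honest lock of that slot extends $\Lambda$. By Assumption 6, every honest vote in slot $r+1$ then extends $\Lambda$. By part 2, so does every log confirmed in slot $r+1$. Induction gives consistency. This argument does not use the lottery.

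Define the winner as the cell with the strictly smallest $T_q$, if there is one. Uniform tickets have a tie with probability at most $M^22^{-\lambda}$. So Theorem 3 gives each cell of $\mathcal H$ a winning probability of at least $1/(h+f)-\mathrm{negl}(\lambda)$.

A winner in $\mathcal H$ is the leader of every honest speaker. Its proposal extends its candidate, which by part 3 extends every honest lock from the preceding slot. All honest speakers therefore vote for the proposal, and by parts 1 and 2 all honest listeners confirm it. This is Property 2.

Finally, a transaction heard at least $\Delta$ before slot $r$ ends reaches all honest listeners of that slot. By Assumption 6 and the rebroadcast in step 1, it is known to all honest speakers of every later slot. Each slot has an honest winner with conditional probability at least $h/(h+f)-\mathrm{negl}(\lambda)$. This is at least $1/2$ for large $\lambda$, since $h/(h+f)\ge\frac12+\frac1{2M}$. An honest proposal contains the transaction or conflicts with it, which gives liveness. ∎

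### 4.1 Notable properties

**No long-range attacks.** A key has value only in the slot for which it was registered. Corrupting all past participants gains the adversary nothing, and no secrets need to be erased.

**Optimality.** Neither the majority nor the overlap between slots can be dropped. The argument is the familiar one of costless simulation (see, e.g., [DPS19]).

**Proposition 1.** Consider any protocol with no setup beyond the random oracles, in which all honest listeners confirm new transactions within polynomially many slots, with overwhelming probability. An efficient adversary violates consistency with probability at least $1/2-\mathrm{negl}(\lambda)$ in either of these cases.

1. The adversary may have quantum computers in as many cells as the honest nodes.
2. All honest nodes may be replaced between two slots. This holds even if the adversary has a single quantum computer and the newcomers receive every past message, without arrival times.

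*Proof.* Take two groups of nodes of equal size in disjoint cells, and two conflicting transactions $\mathsf{tx}_0,\mathsf{tx}_1$. In world $i$, group $i$ is honest and runs alone until it has confirmed $\mathsf{tx}_i$. Meanwhile the adversary silently simulates group $1-i$ running alone with $\mathsf{tx}_{1-i}$. Both runs last the same fixed polynomial number of slots.

In case 1, the adversary then loads the simulated nodes into real devices at their positions and lets them follow the protocol. A new honest listener joins. In case 2, the honest group leaves and new nodes join. The adversary inserts the simulated messages, so the newcomers receive both transcripts.

In either case a newcomer's view has the same distribution in both worlds. Submit a fresh transaction, and consider the log containing it that the newcomer confirms. Consistency in world $i$ requires this log to be valid and to contain $\mathsf{tx}_i$. No valid log contains both transactions, so consistency fails with the stated probability in one of the worlds. ∎

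## 5 Resource requirements

In each slot a speaker solves one puzzle per instance for its cell. This is one per listener if there is no spam, and at most $K$ in general. All communication is classical.

The preparation time $\tau_0$ affects the length of a slot but not the resolution. As an illustration, take the optimistic estimate $\tau\approx10\,\mu$s from [GJS26] and $\delta=1\,\mu$s. Then $\eta$ corresponds to about 7.5 km, and on a line the required spacing is about 30 km. In our protocol $\tau$ must also cover hashing and the handling of all instances, so this figure is not an engineering estimate.

## 6 Discussion

Position can serve as the sole resource of a consensus protocol, with the optimal threshold and without a trusted starting point. Several questions remain.

- Can the threshold $1/2$ be reached without common sites? The sites need no trust, but they are natural targets for jamming, which our model excludes.
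- Can only a small sample of speakers be tested in each slot, and can spurious instances be filtered without a beacon? This would recover the efficiency of [GJS26].
- Can the random oracle be removed? Outside the position test, our proofs need only signatures.
- Theorem 1 certifies a quantum operation in the cell, and not an entire quantum computer. An adversary with quantum links could prepare states centrally and send them to simpler measuring devices, each of which counts towards $f$. The same applies to QPoP. Can a test certify substantial quantum computation at the claimed position?

## Appendix A: Arbitrarily Placed Stations

Suppose each listener $v$ has its own points $V_1,\dots,V_k$, satisfying (1) and the delay bounds between stations and speakers. It times its own instances with respect to these points. Let $\mathcal K_v$ be the set of pairs it passes.

The proof of Theorem 1 uses only the stations of $v$, so it applies unchanged. The completeness argument of Theorem 2, applied to $v$'s own instances, shows that $\mathcal K_v$ contains all honest pairs. Let $n_v=h+f_v$ be the number of cells appearing in $\mathcal K_v$. Then $0\le f_v\le f$.

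Add six rounds of length $\Delta$ to registration. They follow the echo broadcast of [ST87], with thresholds for unknown participants as in [KW21]. Echoes are signed and are sent at the start of a round. A listener counts an echo only if it is signed under a key in $\mathcal K_v$, and counts each cell once per pair.

- In round 1, each speaker $v$ echoes every pair in $\mathcal K_v$.
- In each later round, it echoes every pair for which it holds echoes from at least $n_v/3$ cells.
- Listener $v$ gives a pair grade $7-i$, where $i$ is the first round by whose end it holds echoes from at least $2n_v/3$ cells. If there is no such round, the grade is 0.

**Proposition 2.** If $h>2f$, these grades satisfy the conclusions of Theorem 2. Hence Properties 1 and 2 hold, given two common areas for the lottery.

*Proof.* Exclude signature forgeries. From $h>2f$ we get $f_v<n_v/3$ and $h>2n_v/3$. The second inequality gives every honest pair grade 6.

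By the first inequality, a pair of positive grade was echoed by a cell of $\mathcal H$, and the earliest such echo was in round 1. So the pair lies in some $\mathcal K_v$, and Theorem 1 gives part 2.

Suppose $v$ reaches its threshold in round $i\le5$. The number of cells of $\mathcal H$ that have echoed by then is at least
$$\frac{2n_v}3-f_v=\frac{2h-f_v}3>\frac{h+f}3\ge\frac{n_w}3$$
for every honest $w$. So all honest speakers echo by round $i+1$, and all honest listeners reach their thresholds by the end of that round. This is part 3. Lemma 2, Theorems 3 and 4, and Corollary 1 use registration only through these three conclusions. ∎

## References

- [AD15] M. Andrychowicz, S. Dziembowski. PoW-based distributed cryptography with no trusted setup. CRYPTO 2015.
- [AHU19] A. Ambainis, M. Hamburg, D. Unruh. Quantum security proofs using semi-classical oracles. CRYPTO 2019.
- [BBBV97] C. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. SIAM J. Comput., 1997.
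- [BCF+14] H. Buhrman et al. Position-based quantum cryptography: impossibility and constructions. SIAM J. Comput., 2014.
- [BCMVV21] Z. Brakerski, P. Christiano, U. Mahadev, U. Vazirani, T. Vidick. A cryptographic test of quantumness and certifiable randomness from a single quantum device. J. ACM, 2021.
- [BG26] A. Behera, V. Goyal. Breaking the bounded entanglement barrier for quantum position verification. arXiv:2609.39234.
- [BHOY26] J. Bartusek, Z. Huang, L. Orshansky, H. Yuen. How to track qubits through space and time. arXiv:2605.30732.
- [BS02] C. Bennett, J. Smolin. Trust enhancement by multiple random beacons. arXiv:cs/0201003.
- [CG88] B. Chor, O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. SIAM J. Comput., 1988.
- [CGMO09] N. Chandran, V. Goyal, R. Moriarty, R. Ostrovsky. Position based cryptography. CRYPTO 2009.
- [DPS19] P. Daian, R. Pass, E. Shi. Snow White: robustly reconfigurable consensus and applications to provably secure proof of stake. FC 2019.
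- [DSTZ23] F. D'Amato, R. Saltini, T.-H. Tran, L. Zanolini. TOB-SVD: total-order broadcast with single-vote decisions in the sleepy model. arXiv:2310.11331.
- [ENP25] Y. Efron, J. Neu, T. Pitassi. Fully-fluctuating participation in sleepy consensus. arXiv:2508.08068.
- [FLM86] M. Fischer, N. Lynch, M. Merritt. Easy impossibility proofs for distributed consensus problems. Distributed Computing, 1986.
- [FM97] P. Feldman, S. Micali. An optimal probabilistic protocol for synchronous Byzantine agreement. SIAM J. Comput., 1997.
- [FU26] S. Fehr, D. Unruh. Quantum position-verification in the plane. arXiv:2612.25565.
- [GJS26] D. Gilboa, S. Jain, O. Sattath. Decentralized consensus from quantum proof of position. arXiv:2602.22195.
- [GKLP18] J. Garay, A. Kiayias, N. Leonardos, G. Panagiotakos. Bootstrapping the blockchain, with applications to consensus and fast PKI setup. PKC 2018.
- [HRS16] A. Hülsing, J. Rijneveld, F. Song. Mitigating multi-target attacks in hash-based signatures. PKC 2016.
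- [Ken99] A. Kent. Coin tossing is strictly weaker than bit commitment. Phys. Rev. Lett., 1999.
- [KK06] J. Katz, C.-Y. Koo. On expected constant-round protocols for Byzantine agreement. CRYPTO 2006.
- [KK12] R. Kasher, J. Kempe. Two-source extractors secure against quantum adversaries. Theory of Computing, 2012.
- [KKC26] W. Y. Kon, F. Kaleoglu, K. Chakraborty. Classical verifier position verification from non-local games. arXiv:2609.38441.
- [KLC+24] F. Kaleoglu et al. On the equivalence between classical position verification and certified randomness. arXiv:2410.03982.
- [KW21] P. Khanchandani, R. Wattenhofer. Byzantine agreement with unknown participants and failures. arXiv:2102.10442.
- [LLQ22] J. Liu, Q. Liu, L. Qian. Beating classical impossibility of position verification. ITCS 2022.
- [LR23] A. Lewis-Pye, T. Roughgarden. Permissionless consensus. arXiv:2304.14701.
- [MR22] A. Momose, L. Ren. Constant latency in sleepy consensus. CCS 2022.
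- [Nak08] S. Nakamoto. Bitcoin: a peer-to-peer electronic cash system. 2008.
- [NENR26] J. Nieto, Y. Efron, J. Neu, L. Ren. Fully fluctuating sleepy consensus from minimal assumptions. arXiv:2609.03063.
- [Pit21] D. Pitalúa-García. Unconditionally secure relativistic multi-party biased coin flipping and die rolling. arXiv:2107.09196.
- [RS19] R. Radian, O. Sattath. Semi-quantum money. AFT 2019; arXiv:1908.08889.
- [ST87] T. K. Srikanth, S. Toueg. Simulating authenticated broadcasts to derive simple fault-tolerant algorithms. Distributed Computing, 1987.
- [Unr14] D. Unruh. Quantum position verification in the random oracle model. CRYPTO 2014.
- [Zha12] M. Zhandry. Secure identity-based encryption in the quantum random oracle model. CRYPTO 2012.
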